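\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\ot}{\otimes}
\newcommand{\ps}[1]{[\![#1]\!]}
\newcommand{\ls}[1]{(\!(#1)\!)}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Capelli}{cap}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

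\title[Topological Lie bialgebra structures over $\fg\ps{x}$]
{A differential-algebraic proof of the classification of topological
Lie bialgebra structures over $\fg\ps{x}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Abedin, Maximov, Stolin and Zelmanov
which classifies the topological Lie bialgebra structures with non-trivial
double on $\fg\ps{x}$, for $\fg$ a simple Lie algebra over an algebraically
closed field of characteristic $0$.

Sheaves of Lie algebras on cubic curves are replaced by a single derivation,
the composition of the cobracket with the bracket. For two of the three doubles
this derivation is locally finite, and the normal form of a regular singular
connection makes the $r$-matrix polynomial. For the remaining double a trace
identity produces a Weierstrass function, from which the Belavin--Drinfeld
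trichotomy follows by linear differential equations. We also recover the fact
that the residue of a formal $r$-matrix along the diagonal vanishes to order at
most two.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $\fg$ is a simple Lie algebra of finite dimension $d$ with Killing
form $\kappa$. The ground field $F$ is algebraically closed and has
characteristic zero. A topological Lie bialgebra structure on $\fg\ps{x}$ is a
continuous $1$-cocycle $\delta\colon\fg\ps{x}\to(\fg\ot\fg)\ps{x,y}$ whose dual
is a Lie bracket. The classical limits of Yangians and of quantum loop algebras
give rise to such structures. Their classification is due to Abedin, Maximov,
Stolin and Zelmanov \cite{AMSZ}, and our aim is to prove it by elementary means.

The problem is usually treated in two steps.
\begin{enumerate}
\item One determines the possible doubles. By Montaner, Stolin and Zelmanov
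\cite{MSZ}, with a correction in \cite{AMSZ}, the non-trivial ones are, up to
equivalence,
\[
\fD_i=\fg\ls{x}\times\fg[x]/x^{i-1}\fg[x],\qquad i\in\{1,2,3\}.
\]
\item One describes the structures with a given double. These are encoded by
\emph{formal $r$-matrices}, that is, by solutions
\begin{equation}\label{eq:r}
r(x,y)=\frac{s(y)\Omega}{x-y}+g(x,y),\qquad
0\ne s\in F\ps{y},\quad g\in(\fg\ot\fg)\ps{x,y},
\end{equation}
of the classical Yang--Baxter equation (CYBE)
\begin{equation}\label{eq:cybe}
[r^{12}(x,y),r^{13}(x,z)]+[r^{12}(x,y),r^{23}(y,z)]+[r^{13}(x,z),r^{23}(y,z)]=0 .
\end{equation}
Here $\Omega$ is the Casimir tensor of $\kappa$.
\end{enumerate}

The second step is the main theorem of \cite{AMSZ}. For $\fD_1$ it is a formal
version of the trichotomy of Belavin and Drinfeld \cite{BD1,BD2}, whose proof
rests on the theory of functions with an algebraic addition theorem. In
\cite{AMSZ} this case is taken from Abedin \cite{A1}, and the other two are
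settled by extending his method. One builds a projective curve with a sheaf of
Lie algebras and bounds the genus by Riemann--Roch. One then glues the sheaf to
a cohomology-free sheaf on a cubic, proves by Serre duality that its fibres at
smooth points are simple, and invokes the classification of torsors over the
affine and the punctured line \cite{P}. The later treatment \cite{A2}, which
covers other classes of algebras and also reproves the bound $i\le3$, follows
the same route.

We use none of this. The coefficients of $r$ span a Lie subalgebra
$W\subset\fg\ls{x}$, and $W$ is stable under a derivation $D=s\partial-\ad h$,
where $\partial=d/dx$ and $h\in\fg\ps{x}$.
\begin{itemize}
\item[$i=1$:] The operator $D$ can be gauged to $\partial$. A trace identity
shows that $\kappa(W,W)\subset F[\wp,\wp']$ for a Weierstrass series $\wp$. The
three types of $r$-matrices correspond to the three types of $\wp$.
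\item[$i=2$:] The operator $D$ preserves the order of poles, so it is locally
finite on $W$. It has a regular singularity, and in its normal form all finite
vectors are Laurent polynomials.
\item[$i=3$:] Local finiteness forces $\kappa(W,W)\subset F[x^{-1}]$. After an
inner correction, $x^{-1}D$ can play the role that $D$ has for $i=2$.
\end{itemize}

Several ingredients are borrowed. The derivation and the proof of skew-symmetry
go back to Belavin and Drinfeld \cite{BD1,BD2}, who used the former to pass to
solutions depending on $x-y$. Quasi-periodicity under automorphisms of $\fg$,
and the finiteness argument in the elliptic case, also come from \cite{BD1}.
The subalgebra $W$ is classical; see \cite{ES,A1}. The idea of obtaining
multipliers of $W$ from residues of the Killing form is used in \cite{A1,AMSZ},
and the trace identity is Razmyslov's \cite{R}. All of these are proved below in
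the form we need. What appears to be new is the use of local finiteness, and the
direct passage from the trace identity to $\wp$ and to the normal forms.

\subsection{Structure of the paper}
Section~\ref{sec:r} passes from Lie bialgebras to $r$-matrices and constructs
$W$ and $D$. Section~\ref{sec:class} defines the five classes of $r$-matrices
and gives the precise form of the following result, which is the main theorem of
\cite[Sections 1.1 and 7]{AMSZ}.

\begin{maintheorem}\label{thm:A}
Suppose that the formal $r$-matrix $r$ corresponds to a topological Lie
bialgebra structure on $\fg\ps{x}$ with double $\fD_i$. Up to equivalence, $r$
is
\begin{itemize}
\item[$i=1$:] elliptic, trigonometric or rational;
\item[$i=2$:] quasi-trigonometric;
\item[$i=3$:] quasi-rational.
\end{itemize}
\end{maintheorem}

The proof occupies Section~\ref{sec:proof}. It works for every non-zero $s$, so
it also yields a statement that \cite{AMSZ} deduces from the classification of
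doubles.

\begin{maincorollary}\label{cor:B}
For a formal $r$-matrix \eqref{eq:r}, the series $s$ vanishes at $0$ to order at
most $2$. If the order is $2$, then $s$ has no term in $y^3$.
\end{maincorollary}

We rely only on textbook facts about simple Lie algebras, linear algebraic
groups, elliptic functions and linear differential equations.

\section{Formal $r$-matrices}\label{sec:r}

Fix an orthonormal basis $\{I_\alpha\}$ of $\fg$. Then
$\Omega=\sum I_\alpha\ot I_\alpha$ and $\sum(\ad I_\alpha)^2=1$. We put
$K=F\ls{x}$, extend $\kappa$ bilinearly over series, and expand
$(x-y)^{-1}=\sum_{k\ge0}x^{-k-1}y^k$. Equation \eqref{eq:cybe} has its
coefficients in the subring
\[
F\ps{x,y,z}\bigl[(x-y)^{-1},(x-z)^{-1},(y-z)^{-1}\bigr]\subset F\ls{x}\ls{y}\ps{z}.
\]
In this subring we may permute the variables, and we may set two of them equal
once the corresponding pole has been cleared.

\subsection{Formal $r$-matrices and topological Lie bialgebra structures}
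Let $m=i-1$. The Lie algebra $\fD_i$ contains $\fg\ps{x}$ diagonally and carries
the invariant form
\[
B\bigl((f_1,[f_2]),(g_1,[g_2])\bigr)
=\res x^{-m}\bigl(\kappa(f_1,g_1)-\kappa(f_2,g_2)\bigr).
\]
To say that $\delta$ has double $\fD_i$ means that there is a Lagrangian
subalgebra $L\subset\fD_i$, complementary to $\fg\ps{x}$ and identified by $B$
with its continuous dual, such that
\[
B^{\ot2}(\delta(f),v\ot w)=B(f,[v,w])\qquad(f\in\fg\ps{x},\ v,w\in L).
\]
The series $r$ \emph{corresponds} to $\delta$ if $\delta=-dr$, where
$dr(f)=[f(x)\ot1+1\ot f(y),r(x,y)]$. The sign is immaterial, since scaling will
be an equivalence. The next lemma is Drinfeld's standard computation with the
canonical element of a double.

\begin{lemma}\label{lem:double}
If $\delta$ has double $\fD_i$, then $\delta=-dr$ for a unique
$r\in(\fg\ot\fg)\ls{x}\ps{y}$. This $r$ is a formal $r$-matrix with $s=y^{i-1}$.
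\end{lemma}

\begin{proof}
Let $b_j$ run through the elements $I_\alpha x^k$, $k\ge0$, and let $w_j\in L$
be the dual basis. Put $\mathbf r=\sum w_j\ot b_j(y)$, and let $r$ be obtained
by projecting the first factor to $\fg\ls{x}$. If $b_j=I_\alpha x^k$, duality
shows that the projection of $w_j$ is congruent to $I_\alpha x^{m-k-1}$ modulo
$\fg\ps{x}$. Hence $r$ has the form \eqref{eq:r} with $s=y^m$.

The coefficient of $b_k(y)$ in $[f\ot1+1\ot f,\mathbf r]$ is
$[f,w_k]-\sum_jB(b_j,[f,w_k])w_j$. This is the component of $[f,w_k]$ in
$\fg\ps{x}$, and its pairing with $w_l$ is $-B(f,[w_l,w_k])$. Thus $dr=-\delta$.
The definition of $\delta$ gives
$[\mathbf r^{12},\mathbf r^{13}]=\sum_l w_l\ot\delta(b_l)$. Projecting the first
factor, we get $[r^{12},r^{13}]=-[r^{12}+r^{13},r^{23}]$, which is
\eqref{eq:cybe}.

Finally, suppose that $d\tilde r=0$. Constant $f$ show that $\tilde r=p\Omega$
for a scalar series $p$. Then $f=ax$ gives $(x-y)p[a\ot1,\Omega]=0$ for all
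$a\in\fg$, so $p=0$.
\end{proof}

\subsection{Equivalences}
Two formal $r$-matrices are \emph{equivalent} if they are related by a
composition of the following operations.
\begin{itemize}
\item \emph{Gauge transformations} $r\mapsto(\phi(x)\ot\phi(y))r$, where $\phi$
is an $F\ps{x}$-linear automorphism of $\fg\ps{x}$. They do not change $s$.
\item \emph{Coordinate transformations} $r\mapsto r(\psi(x),\psi(y))$, where
$\psi\in xF\ps{x}^\times$. They replace $s$ by $s(\psi)/\psi'$. In other words,
they rewrite the vector field $s\partial$ in a new coordinate.
\item \emph{Scalings} $r\mapsto\xi r$, where $\xi\in F^\times$.
\end{itemize}

\subsection{Formal $r$-matrices and Lie subalgebras of $\fg\ls{x}$}
Identify $a\ot b\in\fg\ot\fg$ with the operator $c\mapsto\kappa(b,c)a$, and
write $*$ for the adjoint with respect to $\kappa$. A formal $r$-matrix becomes
\[
R_{xy}=\frac{s(y)}{x-y}+G_{xy},\qquad G\in\End(\fg)\ps{x,y},
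\]
and a gauge transformation replaces it by $\phi(x)R_{xy}\phi(y)^{-1}$. Let $m$
be the order of $s$ at $0$. We attach to $r$ the spaces
\begin{align*}
W&=\operatorname{span}_F\{\text{coefficient of $y^k$ in $R_{xy}a$}\mid
 a\in\fg,\ k\ge0\}\subset\fg\ls{x},\\
V&=\operatorname{span}_F\{\kappa(v,w)\mid v,w\in W\}\subset K .
\end{align*}
A gauge transformation replaces $W$ by $\phi W$.

The coefficient of $y^k$ in $R_{xy}a$ is regular for $k<m$. For $k\ge m$ its
leading term is a non-zero multiple of $ax^{m-k-1}$. Therefore
\begin{equation}\label{eq:size}
W+\fg\ps{x}=\fg\ls{x},\qquad \dim(W\cap\fg\ps{x})\le md .
\end{equation}
In particular $W$ contains elements $v_\alpha\in I_\alpha x^{-1}+\fg\ps{x}$, and
these form a $K$-basis of $\fg\ls{x}$.

\begin{proposition}\label{prop:D}
Let $r$ be a formal $r$-matrix.
\begin{enumerate}
\item $R_{xy}^*=-R_{yx}$.
\item $W$ is a Lie subalgebra of $\fg\ls{x}$.
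\item There is $h\in\fg\ps{x}$ such that
\begin{equation}\label{eq:flat}
\bigl(s(x)\partial_x-\ad h(x)\bigr)R_{xy}
=-s(y)\partial_yR_{xy}-R_{xy}\ad h(y).
\end{equation}
Consequently the derivation $D=s\partial-\ad h$ of $\fg\ls{x}$ preserves $W$.
\end{enumerate}
\end{proposition}

\begin{proof}
Pairing the last two factors of \eqref{eq:cybe} with $a,b\in\fg$ gives
\[
[R_{xy}a,R_{xz}b]=R_{xy}[a,R_{yz}b]-R_{xz}[R_{yz}^*a,b].
\]
Multiply by $x-z$ and set $x=z$. The result is
$s(z)[(R_{zy}+R_{yz}^*)a,b]=0$, which proves (1). The CYBE now reads
\begin{equation}\label{eq:op}
[R_{xy}a,R_{xz}b]=\frac{s(z)R_{xy}-s(y)R_{xz}}{y-z}[a,b]
+R_{xy}[a,G_{yz}b]+R_{xz}[G_{zy}a,b].
\end{equation}
The numerator, applied to $[a,b]$, lies in $W\ps{y,z}$ and vanishes for $y=z$.
So the whole right-hand side lies in $W\ps{y,z}$, which proves (2).

By (1) we have
\begin{equation}\label{eq:skew}
G_{xy}+G_{yx}^*=\frac{s(x)-s(y)}{x-y},
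\end{equation}
so $H=G_{yy}-s'(y)/2$ is skew. Setting $z=y$ in \eqref{eq:op} gives
\begin{equation}\label{eq:diag}
[R_{xy}a,R_{xy}b]=s(y)\partial_yR_{xy}[a,b]+R_{xy}\bigl([Ha,b]+[a,Hb]\bigr).
\end{equation}
Let $\mu\colon\fg\ot\fg\to\fg$ be the bracket. Its adjoint is
$\mu^*c=\sum[I_\alpha,c]\ot I_\alpha$, and $\mu\mu^*=-1$. For the operator
$X=a\ot b$ one finds
\[
\mu(1\ot X)\mu^*=\mu(X\ot1)\mu^*=-\ad a\,\ad b .
\]
Since $H$ is a skew tensor, it follows that
$\mu(H\ot1+1\ot H)\mu^*=-\ad h(y)$ with $h=\mu(H)$. Composing \eqref{eq:diag}
with $\mu^*$, we obtain
\[
\Phi_{xy}:=\mu(R_{xy}\ot R_{xy})\mu^*=-s(y)\partial_yR_{xy}-R_{xy}\ad h(y).
\]
By (1), the definition of $\Phi$ gives $\Phi_{xy}=\Phi_{yx}^*$, while the last
formula gives $\Phi_{yx}^*=(s(x)\partial_x-\ad h(x))R_{xy}$. This proves
\eqref{eq:flat}. Its right-hand side maps $\fg$ into $W\ps{y}$, so
$DW\subset W$.
\end{proof}

\begin{remark}
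A short computation shows that $Df$ is the value of $\mu(dr(f))$ at $y=x$. So
$D$ is the usual composition of the cobracket with the bracket. We shall not
need this.
\end{remark}

\section{Classification of formal $r$-matrices}\label{sec:class}

A \emph{Weierstrass series} is a Laurent series $\wp=x^{-2}+\dotsb$ satisfying
\[
\wp'^{\,2}=4\wp^3-g_2\wp-g_3,\qquad g_2,g_3\in F .
\]
It is determined by $g_2$ and $g_3$, as one sees from the lowest term in the
difference of two such equations. We call it \emph{non-singular} if
$g_2^3\ne27g_3^2$. Over $\bC$ the non-singular Weierstrass series are the
expansions of the $\wp$-functions of lattices.

A formal $r$-matrix is called
\begin{description}
\item[Elliptic] if $r=\rho(x-y)$, where $\rho\in\fg\ot\fg\ot F(\wp,\wp')$ for a
non-singular $\wp$. Over $\bC$ this says that $\rho$ is a doubly periodic
meromorphic function.
\item[Trigonometric] if
\begin{equation}\label{eq:trig}
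r=\frac{1}{e^{x-y}-1}\sum_{k=0}^{n-1}e^{k(x-y)/n}\,\Omega_k
+p\bigl(e^{x/n},e^{y/n}\bigr),\qquad p\in\mathfrak L\ot\mathfrak L .
\end{equation}
Here $\sigma\in\Aut\fg$ has order $n$, $\varepsilon$ is a primitive $n$-th root
of unity, $\fg_k=\ker(\sigma-\varepsilon^k)$, $\Omega_k$ is the component of
$\Omega$ in $\fg_k\ot\fg_{-k}$, and
$\mathfrak L=\bigoplus_{k\in\mathbb Z}\fg_ku^k$ is the twisted loop algebra.
\item[Rational, quasi-trigonometric, quasi-rational] if
\begin{equation}\label{eq:poly}
r=\frac{y^m\Omega}{x-y}+p(x,y),\qquad p\in(\fg\ot\fg)[x,y],
\end{equation}
with $m=0$, $1$, $2$ respectively.
\end{description}

\begin{theorem}\label{thm:main}
Let $r$ be a formal $r$-matrix, and let $m$ be the order of $s$ at $0$. Then
$m\le2$, and a coordinate transformation, combined with a scaling if $m=1$,
turns $s$ into $y^m$. If $s=y^m$, the following holds.
\begin{itemize}
\item[$m=0$:] A gauge transformation and a dilation
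$r\mapsto\xi r(\xi x,\xi y)$ make $r$ elliptic, trigonometric or rational.
\item[$m=1$:] A gauge transformation makes $r$ quasi-trigonometric.
\item[$m=2$:] A gauge transformation makes $r$ quasi-rational.
\end{itemize}
\end{theorem}

Together with Lemma~\ref{lem:double} this gives Theorem~\ref{thm:A}. For the
finer description of the individual classes we refer to the literature surveyed
in \cite[Sections 6 and 7]{AMSZ}.

\section{Differential-algebraic proof of the classification}\label{sec:proof}

\subsection{Preliminary results}
The first lemma is used only for $m=0$, and the second only for $m\ge1$.

\begin{lemma}\label{lem:trace}
The unital $F$-subalgebra $T\subset K$ generated by $V$ satisfies
$T\cap F\ps{x}=F$.
\end{lemma}

\begin{proof}
Let $A$ be the unital $F$-algebra of operators on $\fg\ls{x}$ generated by
$\ad W$. Then $AW\subset W$. Since $W$ spans $\fg\ls{x}$ over $K$, Burnside's
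theorem shows that $A$ spans $\End_K(\fg\ls{x})\cong M_d(K)$ over $K$. Put
$n=d^2$ and consider the Capelli polynomial
\[
\Capelli(X_1,\dots,X_n;Y)=\sum_{\pi\in S_n}\sgn(\pi)\,
Y_0X_{\pi(1)}Y_1\cdots X_{\pi(n)}Y_n .
\]
It does not vanish on $M_d(K)$. Indeed, let $X_k=\mathsf E_{i_kj_k}$ run through
the matrix units, and take $Y_k=\mathsf E_{j_ki_{k+1}}$ with $j_0=i_{n+1}=1$;
only $\pi=1$ contributes. By multilinearity, the $F$-span $J\subset A$ of its
values on $A$ is non-zero.

The polynomial is alternating in the $X_k$, whose number is $\dim_KM_d(K)$, and
left multiplication by $Z$ on $M_d(K)$ has trace $d\tr Z$. Hence
\[
d\,\tr(Z)\Capelli(X_1,\dots,X_n;Y)
=\sum_{k=1}^n\Capelli(X_1,\dots,ZX_k,\dots,X_n;Y).
\]
Taking $Z=\ad v\,\ad w$ with $v,w\in W$, we get $TJ\subset J$.

Choose $0\ne w\in JW$, so that $Tw\subset W$. If $f\in T\cap F\ps{x}$ is not
constant, then the elements $(f-f(0))^kw$ with $k\gg0$ are linearly independent
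and lie in $W\cap\fg\ps{x}$. This contradicts \eqref{eq:size}.
\end{proof}

\begin{lemma}\label{lem:euler}
Let $s=y^m$. Suppose that $W$ lies in a subspace $M\subset\fg\ls{x}$ which
satisfies $\dim(M\cap\fg\ps{x})<\infty$ and is stable under an operator
$E=x\partial+\ad e$ with $e\in\fg\ps{x}$. Then $r$ is gauge equivalent to an
$r$-matrix of the form \eqref{eq:poly}.
\end{lemma}

\begin{proof}
We first bring $E$ to the classical normal form at a regular singular point.
Write $e=\sum e_kx^k$, and let $\fg^\lambda$ be the generalized eigenspaces of
$\ad e_0$. For $k\ge1$, conjugating $E$ by $\exp(\ad ax^k)$ subtracts
$(k+\ad e_0)a$ from $e_k$ and leaves the earlier coefficients unchanged. The
operator $k+\ad e_0$ is invertible on $\fg^\lambda$ for $\lambda\ne-k$. So,
after applying a convergent product of such gauge transformations to $r$, $M$
and $E$, we may assume that $e_k\in\fg^{-k}$ for all $k$.

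Now $E$ preserves each of the finite-dimensional spaces
\[
U_\lambda=\bigoplus_{k\in\mathbb Z}x^k\fg^{\lambda-k},\qquad\lambda\in F .
\]
It acts on $U_\lambda$ by a block triangular matrix whose only eigenvalue is
$\lambda$. Every element of $\fg\ls{x}$ is uniquely a formal sum of components
in the $U_\lambda$. If the element is killed by $\chi(E)$ for a non-zero
polynomial $\chi$, only roots of $\chi$ can contribute. The space $M$ is the
union of the finite-dimensional $E$-stable subspaces $M\cap x^{-k}\fg\ps{x}$.
Therefore
\[
M=\bigoplus_\lambda(M\cap U_\lambda)\subset\fg[x,x^{-1}].
\]

The exponents of $x$ occurring in one $U_\lambda$ differ by at most a constant
$C$ independent of $\lambda$. So each $U_\lambda$ lies in $\fg\ps{x}$ or in
$x^C\fg[x^{-1}]$. Since $M\cap\fg\ps{x}$ is finite-dimensional, we get
$W\subset M\subset x^N\fg[x^{-1}]$ for some $N$. Thus $G_{xy}$ has bounded
degree in $x$. By \eqref{eq:skew} it has bounded degree in $y$ as well.
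\end{proof}

\subsection{Twisting class $\fD_1$}\label{sec:D1}
Let $m=0$. In the coordinate $\int_0^xdx/s$ we have $s=1$. Let
$\phi\in\End(\fg)\ps{x}$ solve $\phi'=(\ad h)\phi$ with $\phi(0)=1$. For
$a,b\in\fg$, both $\phi[a,b]$ and $[\phi a,\phi b]$ are killed by $D$, and they
agree at $0$. So $\phi$ is an automorphism of $\fg\ps{x}$. By \eqref{eq:flat},
$\partial_x+\partial_y$ kills $\phi(x)^{-1}R_{xy}\phi(y)$. We may therefore
assume that
\[
R_{xy}=R(x-y),\qquad R(x)=x^{-1}+\sum_{k\ge0}R_kx^k,\qquad R(x)^*=-R(-x).
\]
By Taylor's formula $W$ is spanned by the columns of $R,R',R'',\dots$. So $V$ is
spanned by the entries of the matrices $R^{(j)*}R^{(k)}$, and both $W$ and $V$
are stable under $\partial$. By \eqref{eq:size}, $\fg\ls{x}=\fg\ps{x}\oplus W$.

\begin{proposition}\label{prop:wp}
Let $\wp$ be the series $\frac1d\tr(R^*R)$ with its constant term removed, and
put $O=F[\wp,\wp']$. Then $\wp$ is a Weierstrass series, $V\subset O$, and
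$OW\subset W$.
\end{proposition}

\begin{proof}
The series $\tr(R^*R)=-\tr(R(-x)R(x))$ is even, so $\wp=x^{-2}+c_2x^2+\dotsb$.
We have $\wp\in F+V$ and $\wp'\in V$, hence $O\subset T$. The series
$\wp'^{\,2}-4\wp^3+20c_2\wp\in T$ has no pole, so it is constant by
Lemma~\ref{lem:trace}. Thus $\wp$ is a Weierstrass series. Moreover
$O=F[\wp]+F[\wp]\wp'$ is spanned by even series and by derivatives, so
$\res O=0$.

From $R_k^*=(-1)^{k+1}R_k$ we get
\[
\res R^*R^{(k)}=k!\,\bigl(R_k+(-1)^kR_k^*\bigr)=0 .
\]
Integration by parts then gives $\res V=0$. The algebra $O$ contains series with
poles of every order $\ge2$. So each element of $V$ differs from an element of
$O$ by a series in $T$ without pole, which is a constant. Hence $V\subset O$.

Both summands of $\fg\ls{x}=\fg\ps{x}\oplus W$ are isotropic for the
non-degenerate form $\res\kappa$, so $W^\perp=W$. Finally,
$\res\kappa(OW,W)\subset\res O=0$ shows that $OW\subset W^\perp=W$.
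\end{proof}

The next lemma is modelled on differential Galois theory. It turns symmetries of
the entries of $R$ into symmetries of $\fg$. Let $\iota$ be the substitution
$x\mapsto-x$.

\begin{lemma}\label{lem:galois}
Let $\cK\subset K$ be a subfield that contains $O$ and the entries of $R$ and is
stable under $\partial$ and $\iota$. Let $\theta$ be an $O$-linear automorphism
(resp.\ derivation) of $\cK$ that commutes with $\partial$ and satisfies
$\iota\theta\iota=\theta^{-1}$ (resp.\ $\iota\theta\iota=-\theta$). Then
\[
\theta R=SR=RS
\]
for an automorphism (resp.\ derivation) $S$ of $\fg$.
\end{lemma}

\begin{proof}
Put $S=(\theta R)R^{-1}$. Any $w\in W$ equals $R\cdot(R^*R)^{-1}R^*w$, and the
entries of $R^*R$ and $R^*w$ lie in $V\subset O$. Hence $\theta w=Sw$ for all
$w\in W$. Since $W$ is a subalgebra spanning $\fg\ls{x}$ over $K$, the operator
$S$ is an automorphism (resp.\ derivation) of $\fg\ls{x}$. Also
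$S'w=(\theta w)'-\theta(w')=0$ for all $w\in W$, so $S$ is constant.

In particular $S^*=S^{-1}$ (resp.\ $S^*=-S$), so that
$\iota\theta\iota R=S^*R$. On the other hand $\iota R=-R^*$ gives
$\iota\theta\iota R=-\iota\bigl((SR)^*\bigr)=RS^*$. Thus $S$ commutes with $R$.
\end{proof}

\subsubsection*{Elliptic case}
Let $\wp$ be non-singular. Suppose first that $F=\bC$, and let $\Lambda$ be the
period lattice of $\wp$. The columns of $\wp R$ lie in $W$, and an element of
$W$ is determined by its principal part. Hence there are $C_0,C_1\in\End\fg$
such that every row $Y$ of $R$ solves the Lam\'e-type system
\begin{equation}\label{eq:lame}
\tfrac12Y''+Y'C_1+YC_0=\wp Y .
\end{equation}
In terms of $Z=(Y,xY')$ this system has the form $xZ'=ZC(x)$ with $C$
holomorphic near $0$. Every formal Laurent series solution of such a system
converges near $0$ \cite[Chapter~4, Theorem~3.1]{CL}.

For $Y=\sum Y_kx^k$, equation \eqref{eq:lame} expresses $(k+1)(k-2)Y_k$ through
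the earlier coefficients. So there is a solution $Y_2x^2+\dotsb$ for every row
vector $Y_2$. Together with the $d$ rows of $R$, this gives $2d$ independent
solutions. Thus all solutions are meromorphic near $0$, with at most a simple
pole. By periodicity the same is true near every point of $\Lambda$, and
\eqref{eq:lame} has no other singularities. Therefore $R$ extends to a
meromorphic function on $\bC$ whose poles are simple and lie in $\Lambda$.

Apply Lemma~\ref{lem:galois} to the field of meromorphic functions on $\bC$ and
the translations by $\lambda\in\Lambda$. We obtain a homomorphism
$\lambda\mapsto\sigma_\lambda\in\Aut\fg$ with
\[
R(x+\lambda)=\sigma_\lambda R(x)=R(x)\sigma_\lambda .
\]
If $a\in\fg$ is fixed by all $\sigma_\lambda$, then $Ra$ is $\Lambda$-periodic,
and its only pole modulo $\Lambda$ has residue $a$. So $a=0$. The Zariski
closure of $\{\sigma_\lambda\}$ in $\Aut\fg$ is commutative. Its Lie algebra
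therefore consists of operators $\ad a$ with $a$ fixed by all $\sigma_\lambda$,
and so it is zero. Hence the group $\{\sigma_\lambda\}$ has finite order $n$,
and $R$ is $n\Lambda$-periodic. Its entries thus lie in
$\bC(\tilde\wp,\tilde\wp')$, where $\tilde\wp(x)=n^{-2}\wp(x/n)$.

Now let $F$ be arbitrary. In a Chevalley basis, the coefficients of $R$ lie in a
countable algebraically closed subfield $F_0\subset F$, which we embed in $\bC$.
By the complex case, each entry $f$ of $R$ satisfies $f_2f=f_1$ with
$f_1,f_2\in\bC[\tilde\wp,\tilde\wp']$ and $f_2\ne0$. Both $f$ and $\tilde\wp$
belong to $F_0\ls{x}$. Apply, coefficient by coefficient, an $F_0$-linear map
$\bC\to F_0$ that does not annihilate $f_2$. This shows that
$f\in F_0(\tilde\wp,\tilde\wp')$, so $r$ is elliptic.

\subsubsection*{Rational and trigonometric cases}
Let $\wp$ be singular. Then
\[
4X^3-g_2X-g_3=4(X-c^2/12)^2(X+c^2/6)
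\]
for some $c\in F$. A dilation replaces $\wp(x)$ by $\xi^2\wp(\xi x)$, so we may
assume that $c\in\{0,1\}$. Put $q=x$ if $c=0$, and $q=e^x-1$ if $c=1$. Then
\[
q'=1+cq,\qquad \wp=q^{-2}+cq^{-1}+c^2/12,\qquad O\subset F[q^{-1}].
\]

The space $U=(W+qW)\cap\fg\ps{x}$ is stable under $\partial$ and contains the
columns of $P=qR$. For $f\in U$, the entries of $P^*f$ lie in
\[
q^2F[q^{-1}]\cap F\ps{x}=F+Fq+Fq^2 .
\]
As $P^*$ is invertible, $U$ is finite-dimensional. So the entries of $P$ satisfy
a linear differential equation with constant coefficients. They therefore belong
to the ring $\cQ=\bigoplus_{\lambda\in F}F[x]e^{\lambda x}$.

Write $\cQ=\cQ_0\ot_F\cQ_1$ as follows, where $F'$ is a $\mathbb Q$-linear
complement of $\mathbb Q$ in $F$:
\begin{align*}
c=0:&\quad \cQ_0=F[x], &
\cQ_1&=\textstyle\bigoplus_{\lambda\in F}Fe^{\lambda x};\\
c=1:&\quad \cQ_0=\textstyle\bigoplus_{\lambda\in\mathbb Q}Fe^{\lambda x}, &
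\cQ_1&=\textstyle\bigoplus_{\lambda\in F'}F[x]e^{\lambda x}.
\end{align*}
Both factors are subrings stable under $\partial$ and $\iota$, and $q\in\cQ_0$.
Hence Lemma~\ref{lem:galois} applies to the derivation $\theta=1\ot\partial$,
extended to the fraction field of $\cQ$. It gives a derivation $S$ of $\fg$ with
$\theta P=SP=PS$.

Write $P=\sum f_jP_j$, where the $f_j\in\cQ_0$ are linearly independent over $F$
and the $P_j$ have entries in $\cQ_1$. Then $P_j'=SP_j$, that is,
$P_j=e^{xS}P_j(0)$. So $e^{-xS}P$ has entries in $\cQ_0$. Since $S$ commutes
with $R$, the gauge transformation $e^{-xS}$ replaces $R(x)$ by $e^{-xS}R(x)$.
It does not change $R^*R$ or $\wp$. We may thus assume that $P$ itself has
entries in $\cQ_0$.

If $c=0$, then $xR(x)$ is a polynomial, and $r$ is rational.

If $c=1$, take $n\ge1$ minimal such that $P=\sum_jP_ju^j$ is a Laurent
polynomial in $u=e^{x/n}$, where now $P_j\in\End\fg$. Apply
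Lemma~\ref{lem:galois} to the automorphism $u\mapsto\varepsilon u$ of $F(u)$,
with $\varepsilon$ a primitive $n$-th root of unity. We get $\sigma\in\Aut\fg$
with
\[
\sigma P_j=P_j\sigma=\varepsilon^jP_j .
\]
Since $P$ is invertible and $n$ is minimal, $\sigma$ has order $n$. As a tensor,
$P_j$ lies in $\fg_j\ot\fg_{-j}$. Setting $x=0$ gives $\sum P_j=\Omega$, so
$\sum_{j\equiv k\ (n)}P_j=\Omega_k$. Writing $\bar j\in\{0,\dots,n-1\}$ for the
remainder of $j$ modulo $n$, we obtain
\[
R=\frac{P}{u^n-1}
=\frac{1}{u^n-1}\sum_{k=0}^{n-1}\Omega_ku^k
+\sum_jP_j\,\frac{u^j-u^{\bar j}}{u^n-1}.
\]
The last fraction is a Laurent polynomial whose exponents are congruent to $j$
modulo $n$. Substituting $u=e^{x/n}e^{-y/n}$ gives \eqref{eq:trig}, so $r$ is
trigonometric. This proves Theorem~\ref{thm:main} for $m=0$.

\subsection{Twisting class $\fD_2$}
Let $m=1$. After a scaling, $s=x+\dotsb$. The coordinate
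$t=x\exp\int_0^x(1/s-1/x)\,dx$ satisfies $st'=t$, so we may assume that $s=x$.
Then $D=x\partial-\ad h$. By \eqref{eq:size} and Proposition~\ref{prop:D},
Lemma~\ref{lem:euler} applies to $M=W$ and $E=D$. Hence $r$ is gauge equivalent
to a quasi-trigonometric $r$-matrix.

\subsection{Twisting class $\fD_3$}
Let $m\ge2$. The derivation $D$ preserves the finite-dimensional spaces
$W\cap x^{-k}\fg\ps{x}$, and
\[
s\partial\,\kappa(v,w)=\kappa(Dv,w)+\kappa(v,Dw).
\]
So $V$ is a union of finite-dimensional subspaces stable under $s\partial$. This
operator raises the $x$-adic valuation, so it has no non-zero eigenvalue in $K$.
It is therefore locally nilpotent on $V$.

By \eqref{eq:size}, $W$ contains elements congruent to $I_1x^{-1}$ and
$I_1x^{-2}$ modulo $\fg\ps{x}$. Thus $V$ contains series with poles of order
exactly $2$ and exactly $3$. Apply $s\partial$ repeatedly to one of them. The
last non-zero result is a constant, and a multiple $t$ of the preceding one
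satisfies
\begin{equation}\label{eq:t}
st'=1 .
\end{equation}
In particular $t$ has a pole of order $m-1$. The kernel of $(s\partial)^{k+1}$
in $K$ has dimension at most $k+1$ and contains $1,t,\dots,t^k$. Hence
$V\subset F[t]$. So $m-1$ divides both $2$ and $3$, which means that $m=2$.
Equation \eqref{eq:t} also gives $\res(1/s)=0$, which says that $s$ has no cubic
term. This proves Corollary~\ref{cor:B}.

Taking $-1/t$ as the coordinate, we may assume that $s=x^2$. The argument just
given then shows that $V\subset F[x^{-1}]$. Consider the Lie algebra
$M=F[x^{-1}]W$. If $v\in M\cap x^2\fg\ps{x}$, then
\[
\kappa(v,v_\alpha)\in F[x^{-1}]\cap xF\ps{x}=0
\]
for the $K$-basis $\{v_\alpha\}$ chosen after \eqref{eq:size}, so $v=0$. Thus
$M\cap\fg\ps{x}$ is finite-dimensional.

By \eqref{eq:size} there is $w\in W$ with $e=w-x^{-1}h\in\fg\ps{x}$. The space
$M$ is stable under $D=x^2\partial-\ad h$, under multiplication by $x^{-1}$, and
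under $\ad w$. So it is stable under
\[
E=x^{-1}D+\ad w=x\partial+\ad e .
\]
By Lemma~\ref{lem:euler}, $r$ is gauge equivalent to a quasi-rational
$r$-matrix. This completes the proof of Theorem~\ref{thm:main}, and with it the
proof of Theorem~\ref{thm:A}.\qed

\begin{thebibliography}{99}

\bibitem{A1} R.~Abedin, \emph{Geometrization of solutions of the generalized
classical Yang--Baxter equation and a new proof of the Belavin--Drinfeld
trichotomy}, arXiv:2107.10722.

\bibitem{A2} R.~Abedin, \emph{Classification of $D$-bialgebra structures on
power series algebras}, arXiv:2301.13022.

\bibitem{AMSZ} R.~Abedin, S.~Maximov, A.~Stolin and E.~Zelmanov,
\emph{Topological Lie bialgebra structures and their classification over
$\fg\ps{x}$}, arXiv:2203.01105.

\bibitem{BD1} A.~A.~Belavin and V.~G.~Drinfeld, \emph{Solutions of the classical
Yang--Baxter equation for simple Lie algebras}, Funct. Anal. Appl. \textbf{16}
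(1982), 159--180.

\bibitem{BD2} A.~A.~Belavin and V.~G.~Drinfeld, \emph{The classical Yang--Baxter
equation for simple Lie algebras}, Funct. Anal. Appl. \textbf{17} (1983),
220--221.

\bibitem{CL} E.~A.~Coddington and N.~Levinson, \emph{Theory of ordinary
differential equations}, McGraw-Hill, 1955.

\bibitem{ES} P.~Etingof and O.~Schiffmann, \emph{Lectures on quantum groups},
2nd ed., International Press, 2002.

\bibitem{MSZ} F.~Montaner, A.~Stolin and E.~Zelmanov, \emph{Classification of
Lie bialgebras over current algebras}, Selecta Math. (N.S.) \textbf{16} (2010),
935--962; arXiv:1001.4824.

\bibitem{P} A.~Pianzola, \emph{Vanishing of $H^1$ for Dedekind rings and
applications to loop algebras}, C. R. Math. Acad. Sci. Paris \textbf{340}
(2005), 633--638.

\bibitem{R} Yu.~P.~Razmyslov, \emph{Algebras satisfying Capelli identities},
Math. USSR-Izv. \textbf{18} (1982), 125--144.

\end{thebibliography}

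\end{document}
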